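# Persistence Diagrams of Persistent Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a persistence diagram for the whole spectrum of the persistent Laplacian. It is the Möbius inverse of a regularized log-determinant, with multiplicities in the lexicographically ordered group $\mathbb Z\times\mathbb R$. It is non-negative and bottleneck stable with constant $1$, its integer part is the classical diagram, and it determines every eigenvalue of every persistent Laplacian of the filtration. For $N$ simplices it can be computed with $\tilde O(N^3)$ arithmetic operations. We also show that the logarithm is forced.

The construction comes with two general results. First, in any category, non-negativity of the diagrams of a rank function implies their algebraic stability. Second, we classify all non-negative, additive, functorial persistence diagrams of sequences of inner product spaces and contractions. They are the mixtures of a single one-parameter family, whose endpoints are the classical barcode and the harmonic chain barcode.

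Finally, we prove that all diagrams in this classification are stable under the $\infty$-Gromov–Wasserstein distance between finite metric measure spaces.

## 1 Introduction

In Topological Data Analysis, the homology of a 1-parameter filtration is summarized by its *persistence diagram*, the Möbius inverse of the persistent Betti numbers [CEH07, Pat18]. This summary loses none of the Betti numbers. It is non-negative, so it can be read as a collection of features, and it is stable in the bottleneck distance.

The *persistent Laplacian* $\Delta^{b,d}$ [Lie14, WNW20, MWW22] uses the inner product on chains to refine the persistent Betti number $\beta(b,d)$, which is its nullity. Its nonzero eigenvalues carry geometric information and are widely used as features. However, they come as a separate spectrum for each pair $b\le d$.

**The missing diagram.** Gülen, Mémoli and Wan [GMWa] showed that inner products lead to persistence diagrams much finer than integer-valued ones. They also pointed out that no persistence diagram was known for persistent Laplacians that sees more than the dimension of the kernel. Their companion paper [GMWb] inverts the kernels as subspaces, which leaves the nonzero spectrum untouched. The lack of a barcode-like summary of the spectra was noted again in November 2026 [KV].

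The difficulty is positivity. One can apply Möbius inversion to traces, heat traces or eigenvalue counts, but all of these produce negative multiplicities (Theorem 5 and Remark 5.4).

### 1.1 Main Contributions

Fix $s>0$. Let $\lambda$ run over the nonzero eigenvalues of the up part of $\Delta^{b,d}$. Let $\theta$ run over the $\beta(b,d)$ principal angles between $\ker\Delta^{b,d}$ and $\ker\Delta^{d,d}$. The *Laplacian persistence diagram* is the Möbius inverse of

$$\Lambda_s(b,d)=\Big(\beta(b,d),\ \sum_\lambda\log\big(1+\tfrac s\lambda\big)+\sum_\theta\log\cos^2\theta\Big)\in\mathbb Z\times\mathbb R .$$

**Non-negativity, completeness and stability.** The first coordinate of this diagram is the classical diagram. Wherever that coordinate vanishes, the second is a non-negative real number. The diagram is bottleneck stable with constant $1$, and as $s$ varies it determines all the spectra (Theorem 4). It is a limit of real-valued diagrams that are also non-negative and stable.

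**Rigidity.** Consider spectral sums $\operatorname{tr}\varphi(\Delta^{b,d})$ with $\varphi$ continuous on $(0,\infty)$. If such a sum always has a non-negative Möbius inverse, then it sees only the nullity. If positivity is required only where the persistent Betti numbers vanish, then $\varphi$ must be, up to a constant, a mixture of the functions $\log(1+s/\lambda)$ and their limits (Theorem 5).

**All diagrams of inner product modules.** For a contraction $A$, put

$$r_t(A)=\frac{\log\det(1+tA^*A)}{\log(1+t)},\qquad -1\le t\le\infty,$$

where $t=-1,0,\infty$ are understood as limits. The non-negative, additive, functorial diagrams of sequences of contractions are exactly the Möbius inverses of the functions $\int r_t\,d\nu(t)$, with $\nu$ a finite positive measure (Theorem 2). The endpoint $t=\infty$ gives the classical barcode, and $t=-1$ gives the harmonic chain barcode of [HPW]. In between, the diagrams depend continuously on the matrix entries.

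**Stability without interpolation.** We deduce algebraic stability from the Frobenius rank inequality alone, in any category and for multiplicities in any totally ordered abelian group (Theorem 1). As a consequence, the diagrams of Theorem 2 are stable for Vietoris–Rips filtrations of metric measure spaces with different vertex sets (Theorem 3). A comparison across vertex sets was asked for in [GMWa].

**Computation.** We compute the characteristic polynomials of all the persistent Laplacians of a filtration, and the diagram for all $s$ at once, with $\tilde O(N^3)$ arithmetic operations (Theorem 6). These polynomials can have $\Theta(N^3)$ coefficients in total. Writing down the matrices of all the operators can already take $\Theta(N^4)$ operations.

### 1.2 Organization of the Paper

Section 2 collects background. Section 3 proves the general stability theorem. Section 4 classifies the diagrams of inner product modules and treats metric measure spaces. Section 5 constructs the Laplacian persistence diagram and studies its rigidity and computation. Section 6 lists limitations and questions, and Appendix A proves an algorithmic lemma.

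### 1.3 Related Work

**Summaries of persistent Laplacians.** Interleaving-type stability of persistent Laplacians and their eigenvalues appears in [MWW22, LLW]. Jung, Kang and Park [JKP] attach spectral signatures to birth–death coordinates. Kirchner and Vittorietti [KV] locate the pairs at which the operators change. Grlj and Lauda [GL] use analytic torsion as a feature. The idea of relaxing the ranks in the multiplicity formula to spectral functions appears in work of Piekenbrock and Perea [PP]. Our question is when such an inversion is non-negative.

**Harmonic persistence.** Basu and Cox [BC] attach harmonic subspaces to classical bars. Hou, Parsa and Wang [HPW] define the harmonic chain barcode and prove its stability on a fixed complex.

**Categorical stability.** Our Frobenius ranks are the categorical persistence functions of Bergomi and Vertechi [BV], with more general values. The stability theorems in [BV, MP], and the recent one for weighted barcodes in [NR], interpolate between two interleaved objects. The usual interpolation needs limits or colimits that the category of contractions lacks. Our argument is instead a numerical version of the induced matchings of Bauer and Lesnick [BL15].

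**Matrix inequalities.** The positivity of $r_t$ is a relative of the non-negativity of the information measure of a Markov chain [KY92] and of submodularity results for principal submatrices [AHP10, FG13]. Our converse statements rest on Brown's description of strongly operator convex functions [Br]. Pairing a determinant with a harmonic volume, as $\Lambda_s$ does, is familiar from the Ray–Singer metric.

## 2 Preliminaries

> All vector spaces are real and finite-dimensional. The symbol $\mathbb L=\{\ell_1<\dots<\ell_n\}$ denotes a finite subset of $\mathbb R$, and $\Gamma$ denotes a totally ordered abelian group. In $\mathbb Z\times\mathbb R$, the relation $(k,x)\ge0$ means that $k>0$, or that $k=0$ and $x\ge0$.

### 2.1 Diagrams and Möbius Inversion

A *segment* is a pair $(b,d)$ with $b\in\mathbb R$ and $b<d\le\infty$. A *diagram* is a finitely supported function $D$ from segments to $\Gamma$. For a set $S$ of segments, $D(S)$ is the sum of $D$ over $S$.

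Let $u(b,d)\in\Gamma$ be defined for real $b\le d$. Suppose that $u$ vanishes for $b<\ell_1$ and is unchanged when $b$ and $d$ are rounded down to $\mathbb L$. Its *Möbius inverse* is given by

$$\mathsf{M\ddot ob}(u)(\ell_i,\ell_j)=u(\ell_i,\ell_{j-1})-u(\ell_{i-1},\ell_{j-1})-u(\ell_i,\ell_j)+u(\ell_{i-1},\ell_j)\tag{1}$$

for $1\le i<j\le n+1$, and is zero elsewhere. Here $\ell_{n+1}=\infty$, and terms involving $\ell_0$ or $\ell_{n+1}$ are zero. By telescoping, it is the unique diagram with

$$u(b,d)=\mathsf{M\ddot ob}(u)\big((-\infty,b]\times(d,\infty]\big)\quad\text{for all }b\le d.\tag{2}$$

**Definition 2.1 (Bottleneck distance).** A *$\delta$-matching* between non-negative diagrams $D,D'$ is a finitely supported function $\pi\ge0$ on pairs of segments, with values in $\Gamma$, such that:

- $\pi$ is supported on pairs at $\ell^\infty$-distance at most $\delta$, where $\infty-\infty=0$;
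- its marginals are at most $D$ and $D'$, with equality on segments of length greater than $2\delta$.

The *bottleneck distance* $d_B(D,D')$ is the infimum of such $\delta$. For $\Gamma=\mathbb Z$ this is the usual notion.

Let $\mathcal C$ be a category with an initial object $0$. A *persistent object* is a functor $M:\mathbb L\to\mathcal C$. We extend it to $\mathbb R$ by rounding down, with $M(a)=0$ for $a<\ell_1$. Persistent objects $M,N$ are *$\delta$-interleaved* if there are natural morphisms $M(a)\to N(a+\delta)$ and $N(a)\to M(a+\delta)$ whose two composites are the structure morphisms.

### 2.2 Persistent Laplacians

For a symmetric operator $G$ and a subspace $E$, let $G_E$ be the compression of $G$ to $E$, and let $G^+$ be the pseudoinverse. As in [GMWa], we write $V\ominus W=V\cap W^\perp$.

Fix a degree $\rho$. For a chain complex $C$ of inner product spaces, let $\mathsf Z(C)$ and $\mathsf B(C)$ be its $\rho$-cycles and $\rho$-boundaries. Put $L_C=\partial_{\rho+1}\partial_{\rho+1}^*$, and let $\Pi_C$ be the orthogonal projection onto $\ker L_C=\mathsf B(C)^\perp$. We give $H_\rho(C)$ the quotient norm $|[z]|=|\Pi_Cz|$. Contractive chain maps then induce contractions on homology.

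Let $\mathsf F=(K_a)_{a\in\mathbb L}$ be a filtration of a finite simplicial complex $K$, with the oriented simplices taken to be orthonormal. For $b\le d$, let $\partial^{b,d}$ be the boundary map

$$A^{b,d}:=\{c\in C_{\rho+1}(K_d):\partial c\in C_\rho(K_b)\}\longrightarrow C_\rho(K_b).$$

The *persistent Laplacian* on $C_\rho(K_b)$ is

$$\Delta^{b,d}=\Delta^{b,d}_{\rm up}+\partial_\rho^*\partial_\rho,\qquad \Delta^{b,d}_{\rm up}=\partial^{b,d}(\partial^{b,d})^*.$$

The two summands have orthogonal images. The second depends only on $b$, and its nonzero spectrum is that of $\Delta^{b,b}_{\rm up}$ in degree $\rho-1$. The image of the first is the birth-death space $\mathsf{ZB}(b,d)=\mathsf Z(K_b)\cap\mathsf B(K_d)$. Hence $\ker\Delta^{b,d}=\mathsf Z(K_b)\ominus\mathsf{ZB}(b,d)$, which has dimension $\beta(b,d)$.

**Lemma 2.2.** *For $W=\mathsf{ZB}(b,d)$, we have $(\Delta^{b,d}_{\rm up}|_W)^{-1}=(L_{K_d}^+)_W$.*

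*Proof.* If $w$ is in the image of a linear map $T$, then $\langle w,(TT^*)^+w\rangle=\min\{|c|^2:Tc=w\}$. For $w\in W$, every chain of $K_d$ with boundary $w$ lies in $A^{b,d}$. So the two quadratic forms agree. ∎

### 2.3 Strongly Operator Convex Functions

**Proposition 2.3** ([Br, Theorem 3.2 and Remark 3.3(i)]). *Let $g$ be a continuous real function on an open interval $J$. Suppose that $g(G_E)\oplus0\le g(G)$ for every symmetric matrix $G$ with spectrum in $J$ and every subspace $E$. Then*

$$g(x)=c+\int_{\mathbb R\setminus J}\frac{d\mu(y)}{|x-y|}$$

*for some $c\ge0$ and some positive measure $\mu$.*

Brown states the hypothesis for Hilbert space operators and notes in the proof that matrices suffice. The Hermitian case follows from the real symmetric case by forgetting the complex structure.

## 3 Frobenius Ranks and Stability

In this section, we show that the inequality which makes a diagram non-negative also makes it stable.

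**Definition 3.1 (Frobenius rank).** A function $r$ from the morphisms of $\mathcal C$ to $\Gamma$ is a *Frobenius rank* if, for all composable $f,g,h$:

- **(F1)** $r(f)\ge0$ and $r(\mathrm{id}_0)=0$;
- **(F2)** $r(gf)\le r(g)$ and $r(hg)\le r(g)$;
- **(F3)** $r(gf)+r(hg)\le r(g)+r(hgf)$.

We write $\mathsf{Dgm}_r(M)$ for the Möbius inverse of $(b,d)\mapsto r(M(b\le d))$.

By (1), this diagram is non-negative.

**Theorem 1 (Stability).** *Let $r$ be a Frobenius rank. If $M$ and $N$ are $\delta$-interleaved, then there is a $\delta$-matching between $\mathsf{Dgm}_r(M)$ and $\mathsf{Dgm}_r(N)$.*

We use the following construction. Given two finite lists of non-negative elements of $\Gamma$, lay out each list as consecutive intervals of $\Gamma$ starting at $0$. The lengths of the pairwise intersections form the *monotone plan* between the lists. If the lists have equal sums, its marginals are the two lists.

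**Lemma 3.2.** *Let $c\in[-\infty,\infty)$ and $\eta\ge0$. Let $\alpha,\alpha'\ge0$ be finitely supported $\Gamma$-valued functions on $(c,\infty]$ such that*

$$\alpha((a+\eta,\infty])\le\alpha'((a,\infty])\le\alpha((a,\infty])\quad\text{for all real }a>c.$$

*Then there is a plan supported on pairs $(p,p')$ with $p'\le p\le p'+\eta$, whose second marginal is $\alpha'$ and whose first marginal is at most $\alpha$, with equality on $(c+\eta,\infty]$.*

*Proof.* Take the monotone plan, listing masses by decreasing position. Letting $a\downarrow c$ shows that the total mass of $\alpha'$ lies between $\alpha((c+\eta,\infty])$ and the total mass of $\alpha$. This gives the claims on the marginals.

If $(p,p')$ has positive mass, then

$$\alpha((p,\infty])<\alpha'([p',\infty])\quad\text{and}\quad\alpha'((p',\infty])<\alpha([p,\infty]).$$

If $p<p'$, the first inequality contradicts the hypothesis at $a=p$. If $p>p'+\eta$, the second contradicts it at $a=p'$. ∎

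*Proof of Theorem 1.* Put $N'(a)=N(a+\delta)$, $D=\mathsf{Dgm}_r(M)$ and $D'=\mathsf{Dgm}_r(N')$. Let $S$ be the union of the index sets of $M$ and $N'$. Let $E$ be the Möbius inverse of $(b,d)\mapsto r(M(b)\to N'(d))$. By (1) and (F1)–(F3), we have $E\ge0$.

*Step 1: moving deaths.* Fix $x\in S$, and choose $x^-<x$ with no point of $S$ in $(x^-,x)$. For a morphism $g$ out of $M(x)$, put

$$\gamma(g)=r(g)-r\big(g\circ M(x^-\le x)\big).$$

By (F3), $\gamma(hg)\le\gamma(g)$. For $a\ge x$, apply this along $M(x)\to M(a)\to N'(a)\to M(a+2\delta)$. By (2),

$$D(\{x\}\times(a+2\delta,\infty])\le E(\{x\}\times(a,\infty])\le D(\{x\}\times(a,\infty]).$$

Apply Lemma 3.2 for each $x$. We obtain a plan from $D$ onto $E$ that keeps births fixed and lowers deaths by at most $2\delta$. It uses all the mass of $D$ on segments longer than $2\delta$.

*Step 2: moving births.* Fix $y\in S\cup\{\infty\}$ and $a<y$. Choose $y^-\in[a,y)$ with no point of $S$ in $(y^-,y)$. For a morphism $g$ into $N'(y^-)$, put

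$$\gamma'(g)=r(g)-r\big(N'(y^-\le y)\circ g\big),$$

omitting the second term if $y=\infty$. By (F2) and (F3), $\gamma'(gf)\le\gamma'(g)$. Applying this along $N'(a-2\delta)\to M(a)\to N'(a)\to N'(y^-)$ gives

$$D'((-\infty,a-2\delta]\times\{y\})\le E((-\infty,a]\times\{y\})\le D'((-\infty,a]\times\{y\}).$$

Since the supports are finite, the same inequalities hold with open rays. Apply Lemma 3.2 to the negated births, with $c=-y$. We obtain a plan from $D'$ onto $E$ that keeps deaths fixed and raises births by at most $2\delta$. It uses all the mass of $D'$ on segments longer than $2\delta$.

*Step 3: gluing.* For each segment $e$, the two plans give two decompositions of $E(e)$. Join them by the monotone plan. The result pairs segments $(x,y)$ of $D$ with segments $(x',y')$ of $D'$ such that

$$x'\le x\le x'+2\delta,\qquad y'\le y\le y'+2\delta.$$

Since $\mathsf{Dgm}_r(N)$ is the translate of $D'$ by $(\delta,\delta)$, this is the required $\delta$-matching. ∎

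## 4 Persistence Diagrams of Inner Product Modules

Let $\mathsf{Con}$ be the category of inner product spaces and contractions. An *inner product module* is a persistent object in $\mathsf{Con}$. The homology of a filtration, with its quotient norms, is an example. In this section, we find all persistence diagrams of such modules.

### 4.1 Determinantal Ranks

For $x\in[0,1]$ and $t\in(-1,\infty)\setminus\{0\}$, put $\psi_t(x)=\log(1+tx)/\log(1+t)$. Taking pointwise limits in $t$, put

$$\psi_{-1}(x)=\mathbf 1_{x=1},\qquad\psi_0(x)=x,\qquad\psi_\infty(x)=\mathbf 1_{x>0}.$$

Then $r_t(A)=\operatorname{tr}\psi_t(A^*A)$. In particular, $r_\infty$ is the usual rank.

**Proposition 4.1.** *For every $t\in[-1,\infty]$, the function $r_t$ is a Frobenius rank on $\mathsf{Con}$.*

*Proof.* By passing to limits, we may assume $t\ne-1,0,\infty$. Let $CBA$ be a composite of contractions. For $u,v\in[0,1]$, put

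$$X=AA^*+u(1-AA^*),\qquad Y=B^*\big(C^*C+v(1-C^*C)\big)B.$$

The eigenvalues of $YX$ lie in $[0,1]$. So $R=(1+tYX)^{-1}$ and $\Phi(u,v)=\log\det(1+tYX)$ are defined. At the points $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, the function $\Phi/\log(1+t)$ equals $r_t(CBA)$, $r_t(CB)$, $r_t(BA)$, $r_t(B)$, respectively.

Write $\dot X=\partial_uX\ge0$ and $\dot Y=\partial_vY\ge0$. We have $\partial_u\Phi=t\operatorname{tr}(RY\dot X)$ and

$$\partial_v(RY)=R\dot Y(1-tXRY)=R\dot YR^*.$$

Thus $\partial_v\partial_u\Phi=t\operatorname{tr}(R\dot YR^*\dot X)$. The trace is non-negative, and $t$ has the sign of $\log(1+t)$. Integrating over the square gives (F3). Taking $A=0$ or $C=0$ gives (F2), and (F1) is clear. ∎

**Remark 4.2 (Harmonic chain barcodes).** Let $\mathcal H_a=\ker\Delta^{a,a}$. The map $H_\rho(K_b)\to H_\rho(K_d)$ is the orthogonal projection $\mathcal H_b\to\mathcal H_d$. So its $r_{-1}$ equals

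$$\dim(\mathcal H_b\cap\mathcal H_d)=\dim\bigcap_{b\le a\le d}\mathcal H_a.$$

For a simplexwise filtration the spaces $\mathcal H_a$ form a zigzag of inclusions, and this dimension counts its bars containing $[b,d]$. Hence $\mathsf{Dgm}_{r_{-1}}$ is the harmonic chain barcode of [HPW], written with half-open bars.

**Example 4.3.** Let two vertices enter at times $0$ and $1$, and let the edge between them enter at time $2$. Put $w=\psi_t(1/2)$. In degree $0$, the diagram of $r_t$ has mass $w$ at $(0,\infty)$ and $(1,2)$, and mass $1-w$ at $(0,2)$ and $(1,\infty)$. So the older vertex survives at $t=\infty$, and the younger one survives at $t=-1$.

### 4.2 Classification

**Definition 4.4 (Diagram rule).** A *diagram rule* assigns to every inner product module $M:\mathbb L\to\mathsf{Con}$ a real diagram $D(M)$, with endpoints in $\mathbb L\cup\{\infty\}$, subject to the following conditions.

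- **(R1)** $D(M)\ge0$.
- **(R2)** $D$ is invariant under isometric isomorphisms and additive under orthogonal direct sums.
- **(R3)** Let $g:\mathbb L'\to\mathbb L$ be order-preserving, and put $g_\diamond(a)=\min\{a':g(a')\ge a\}$, with $\min\emptyset=\infty$. Then $D(M\circ g)$ is the pushforward of $D(M)$ along $g_\diamond$, with the diagonal discarded.

Condition (R3) says that bars restrict in the usual way when indices are dropped or repeated. It is a form of the functoriality under Galois connections used in [GM, GMWa].

**Theorem 2 (Classification).** *The diagram rules are exactly the assignments*

$$M\mapsto\mathsf{Dgm}_\nu(M):=\int_{[-1,\infty]}\mathsf{Dgm}_{r_t}(M)\,d\nu(t),$$

*where $\nu$ is a finite positive Borel measure. The rule determines $\nu$. Every diagram rule satisfies $d_B(D(M),D(N))\le\delta$ whenever $M$ and $N$ are $\delta$-interleaved by contractions.*

We need the following lemma, whose proof is postponed to the end of this subsection. Put

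$$\kappa_t(x)=\frac{1+t/2}{1+tx},\qquad\kappa_\infty(x)=\frac1{2x}.$$

**Lemma 4.5.** *Let $J=(0,1)$ and $T=[-1,\infty]$, or let $J=(0,\infty)$ and $T=[0,\infty]$. Let $\psi:J\to\mathbb R$ be continuous. Suppose that*

$$\operatorname{tr}\psi(G'_E)-\operatorname{tr}\psi(G_E)\le\operatorname{tr}\psi(G')-\operatorname{tr}\psi(G)\tag{3}$$

*for all symmetric $G\le G'$ with spectra in $J$ and all subspaces $E$, including $E=0$. Then $\psi'(x)=\int_T\kappa_t(x)\,dm(t)$ for a unique finite positive measure $m$.*

*Proof of Theorem 2.* By adjunction, (R3) says that the quadrant sum (2) of $D(M\circ g)$ at $(b',d')$ equals that of $D(M)$ at $(g(b'),g(d'))$. By Proposition 4.1, each $\mathsf{Dgm}_\nu$ is therefore a diagram rule. It is stable by Theorem 1.

Conversely, let $D$ be a diagram rule. View a contraction $A$ as a module on $\{1<2\}$, and put $r(A)=D(A)(1,\infty)$. Applying (R3) with $g(1)=b$ and $g(2)=d$ shows that the quadrant sum of $D(M)$ at $(b,d)$ is $r(M(b\le d))$. By (R1), applied to modules with four terms, $r$ is a Frobenius rank. Here $r(\mathrm{id}_0)=0$ by additivity. Thus $D=\mathsf{Dgm}_r$.

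By (F2), $r$ vanishes on maps to or from $0$. By (R2) and the singular value decomposition,

$$r(A)=\operatorname{tr}\psi(A^*A),\qquad\text{where }\psi(x)=r\big(\sqrt x:\mathbb R\to\mathbb R\big).$$

The function $\psi$ is non-decreasing on $[0,1]$, and $\psi(0)=0$. For scalars, (F3) gives $2\psi(xy)\le\psi(x)+\psi(xy^2)$. So $u\mapsto\psi(e^u)$ is monotone and midpoint convex, and therefore $\psi$ is continuous on $(0,1)$.

Let $G\le G'$ have spectra in $(0,1)$. Applying (F3) to the contractions

$$A:E\hookrightarrow\mathbb R^n,\qquad B=G'^{1/2},\qquad C=G^{1/2}G'^{-1/2}$$

gives (3). Let $m$ be the measure provided by Lemma 4.5, and put $k(t)=\int_0^1\kappa_t(x)\,dx$. Then

$$\int k\,dm=\psi(1^-)-\psi(0^+)<\infty.$$

Since $k(-1)=k(\infty)=\infty$, the measure $m$ has no atoms at the endpoints. For all other $t$ we have $\kappa_t=k(t)\psi_t'$. Hence $\psi=\int\psi_t\,d\nu$ on $[0,1]$, where

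$$\nu=k\,m+\psi(0^+)\,\delta_\infty+\big(\psi(1)-\psi(1^-)\big)\,\delta_{-1}.$$

Finally, the jumps of $\psi$ determine the endpoint atoms of $\nu$, and the uniqueness of $m$ determines the rest. ∎

**Corollary 4.6.** *A diagram rule is integer-valued if and only if $\nu=a\delta_{-1}+a'\delta_\infty$ with integers $a,a'\ge0$. It depends continuously on the matrix entries if and only if $\nu$ has no atoms at $-1$ and $\infty$.*

*Proof.* The first property says that $\psi$ is integer-valued, which forces it to be constant on $(0,1)$. The second says that $\psi$ is continuous on $[0,1]$. ∎

Thus the classical and harmonic chain barcodes generate all integer-valued rules.

**Proofs of auxiliary results.**

*Proof of Lemma 4.5.* Choose smooth probability densities $h_k$ compactly supported in $(1-1/k,1)$, and put $\psi^{(k)}(x)=\int\psi(xy)h_k(y)\,dy$. These functions are smooth, satisfy (3), and converge pointwise to $\psi$.

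Let $g_k$ be the derivative of $\psi^{(k)}$. Put $G'=G+uvv^*$ in (3) and differentiate at $u=0$. Since $v$ is arbitrary, we get

$$g_k(G_E)\oplus0\le g_k(G).$$

So Proposition 2.3 applies to $g_k$. For $y\notin J$, the function $1/|x-y|$ is a positive multiple of $\kappa_t(x)$ with $t=-1/y\in T$, where $y=0$ corresponds to $t=\infty$. Constants correspond to $t=0$. Hence $g_k=\int_T\kappa_t\,dm_k$ for a positive measure $m_k$ of total mass $g_k(1/2)$.

The kernel $\kappa$ is continuous and positive on $T\times J$, and $T$ is compact. The numbers $\int_{1/2}^{3/4}g_k$ converge, so the masses $m_k(T)$ are bounded. If $m$ is a weak limit point of the $m_k$, then

$$\psi(x)-\psi(1/2)=\int_{1/2}^x\int_T\kappa_t(y)\,dm(t)\,dy.$$

For uniqueness, write $\kappa_t(x)=1/(1+w(x-\tfrac12))$, where $w=t/(1+t/2)\in[-2,2]$ depends injectively on $t$. The Taylor coefficients of $\psi'$ at $1/2$ give all the moments of $w$ under $m$, and these determine $m$. ∎

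### 4.3 Stability for Metric Measure Spaces

Let $X$ be a finite metric space with a fully supported probability measure $\mu_X$. Let $V_X$ have the orthogonal basis $X$, with $|x|^2=1/\mu_X(x)$. Let $C_k(X,a)\subseteq V_X^{\otimes(k+1)}$ be spanned by the tuples of diameter at most $a$, with repetitions allowed. This is the ordered chain complex of the Vietoris–Rips complex, weighted as in [BSSS12]. Its homology in degree $\rho$ is an inner product module, which we denote by $H_\rho(X)$.

The *distortion* of a coupling $\pi$ of $\mu_X$ and $\mu_Y$ is the maximum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in\operatorname{supp}\pi$. The *$\infty$-Gromov–Wasserstein distance* $d_{GW,\infty}(X,Y)$ is half the least distortion of a coupling [Mém11].

**Theorem 3 (Gromov–Wasserstein stability).** *For every diagram rule $D$ and every degree $\rho$,*

$$d_B\big(D(H_\rho(X)),D(H_\rho(Y))\big)\le2\,d_{GW,\infty}(X,Y).$$

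*Proof.* Let $\pi$ have distortion $\delta$. Define $P:V_X\to V_Y$ by $Px=\sum_y\frac{\pi(x,y)}{\mu_X(x)}\,y$, and define $P':V_Y\to V_X$ symmetrically. For $c=\sum_xc_x\,x$, the Cauchy–Schwarz inequality gives

$$|Pc|^2=\sum_y\frac1{\mu_Y(y)}\Big(\sum_x\pi(x,y)\frac{c_x}{\mu_X(x)}\Big)^2\le\sum_{x,y}\pi(x,y)\frac{c_x^2}{\mu_X(x)^2}=|c|^2.$$

The coefficients of $Px$ sum to $1$, so the tensor powers of $P$ commute with the face maps. They therefore form contractive chain maps $C(X,a)\to C(Y,a+\delta)$. The same holds for $P'$.

Put $Q=P'P$. Each $Qx$ is supported within distance $\delta$ of $x$. Hence the prism operator

$$x_0\otimes\dots\otimes x_k\mapsto\sum_{i=0}^k(-1)^i\,x_0\otimes\dots\otimes x_i\otimes Qx_i\otimes\dots\otimes Qx_k$$

maps $C_k(X,a)$ into $C_{k+1}(X,a+2\delta)$. It is a chain homotopy between the inclusion and the tensor powers of $Q$. By symmetry, $H_\rho(X)$ and $H_\rho(Y)$ are $\delta$-interleaved by contractions, and Theorem 2 applies. ∎

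## 5 Laplacian Persistence Diagrams

In this section, we pass from homology to chain complexes, where the nonzero spectrum becomes visible.

### 5.1 Non-negativity, Completeness and Stability

Let $\mathsf{Ch}$ be the category of chain complexes of inner product spaces and contractive chain maps. For $f:C\to C'$ in $\mathsf{Ch}$, put

$$W=\mathsf Z(C)\cap f^{-1}(\mathsf B(C')),\qquad U=\mathsf Z(C)\ominus W,\qquad\Theta=(f^*\Pi_{C'}f)_U.$$

The operator $\Theta$ is positive definite. For $s>0$, define

$$\Lambda_s(f)=\Big(\dim U,\ \log\det\Theta+\log\det\big(1+s(f^*L_{C'}^+f)_W\big)\Big)\in\mathbb Z\times\mathbb R.$$

Suppose that $f$ is induced by $K_b\subseteq K_d$. Then $U=\ker\Delta^{b,d}$, and the eigenvalues of $\Theta$ are the squared cosines of the principal angles between $U$ and $\ker\Delta^{d,d}$. By Lemma 2.2, $\Lambda_s(f)$ is the quantity $\Lambda_s(b,d)$ of Section 1.1.

**Definition 5.1.** The *degree-$\rho$ Laplacian persistence diagram* of a filtration $\mathsf F$, or of any persistent object in $\mathsf{Ch}$, is $\mathsf{LD}_s(\mathsf F):=\mathsf{Dgm}_{\Lambda_s}(\mathsf F)$.

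**Theorem 4.** *For every $s>0$, the function $\Lambda_s$ is a Frobenius rank on $\mathsf{Ch}$. Moreover:*

1. *(Non-negativity) $\mathsf{LD}_s(\mathsf F)\ge0$, and its first coordinate is the classical persistence diagram.*
2. *(Completeness) The diagrams $(\mathsf{LD}_s(\mathsf F))_{s>0}$ in degrees $\rho$ and $\rho-1$ determine the spectrum of $\Delta^{b,d}$, with multiplicities, for all $b\le d$.*
3. *(Stability) If $\mathsf F$ and $\mathsf G$ are $\delta$-interleaved in $\mathsf{Ch}$, then $d_B(\mathsf{LD}_s(\mathsf F),\mathsf{LD}_s(\mathsf G))\le\delta$. In particular, this holds with $\delta=\|u-v\|_\infty$ for the sublevel filtrations of two monotone functions $u,v:K\to\mathbb R$.*

*Proof.* For $\varepsilon>0$, give $\mathsf Z(C)$ a second inner product by

$$|z|_\varepsilon^2=\min_{c\in C_{\rho+1}}\big(|z-\partial c|^2+\varepsilon|c|^2\big)=\varepsilon\langle z,(\varepsilon+L_C)^{-1}z\rangle.$$

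The first expression shows that $|z|_\varepsilon\le|z|$. It also shows that morphisms of $\mathsf{Ch}$ are contractive on cycles for $|\cdot|_\varepsilon$. In particular, $f:C\to C'$ induces a contraction

$$f_\varepsilon:(\mathsf Z(C),|\cdot|)\to(\mathsf Z(C'),|\cdot|_\varepsilon).$$

For composable $f,g,h$, the map $(hgf)_\varepsilon$ is the composite of three contractions: $f$ for the norms $|\cdot|$, then $g_\varepsilon$, then $h$ for the norms $|\cdot|_\varepsilon$. By Proposition 4.1 with $t=s/\varepsilon$, the function

$$\Lambda_{s,\varepsilon}(f):=\log(1+t)\,r_t(f_\varepsilon)=\log\det\Big(1+s\big(f^*(\varepsilon+L_{C'})^{-1}f\big)_{\mathsf Z(C)}\Big)$$

is therefore a real-valued Frobenius rank on $\mathsf{Ch}$.

Now let $\varepsilon\to0$. We have

$$(\varepsilon+L_{C'})^{-1}=\varepsilon^{-1}\Pi_{C'}+L_{C'}^++O(\varepsilon),$$

and the compression of $f^*\Pi_{C'}f$ to $\mathsf Z(C)=U\oplus W$ is $\Theta\oplus0$. In the last determinant, multiply the rows indexed by $U$ by $\varepsilon/s$. The resulting matrix converges to a block triangular matrix with diagonal blocks $\Theta$ and $1+s(f^*L_{C'}^+f)_W$. Writing $\Lambda_s(f)=(k,x)$, we obtain

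$$\Lambda_{s,\varepsilon}(f)=k\log(s/\varepsilon)+x+o(1).\tag{4}$$

An expression of this form can be non-negative for all small $\varepsilon$ only if $(k,x)\ge0$. Each inequality in (F1)–(F3) is linear, so it passes from $\Lambda_{s,\varepsilon}$ to $\Lambda_s$.

Claim 1 follows, because $\dim U$ is the rank of the induced map on homology. Claim 3 follows from Theorem 1.

For Claim 2, equation (2) recovers $\Lambda_s(b,d)$ from the diagram. The first coordinate is the nullity of $\Delta^{b,d}$. The exponential of the second is the polynomial

$$p^{b,d}(s)=\det\Theta\cdot\prod_\lambda(1+s/\lambda),$$

whose roots are the negatives of the nonzero eigenvalues of $\Delta^{b,d}_{\rm up}$. The remaining eigenvalues of $\Delta^{b,d}$ are read from $p^{b,b}$ in degree $\rho-1$. ∎

**Remark 5.2 (A real-valued version).** The diagrams $\mathsf{Dgm}_{\Lambda_{s,\varepsilon}}$ are real-valued, non-negative and stable. By (4), the classical diagram is their leading term as $\varepsilon\to0$, and the second coordinate of $\mathsf{LD}_s$ is their finite part.

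**Example 5.3 (The angles are needed).** Let vertices $x,y$ enter at time $1$, a vertex $z$ at time $2$, the edge $yz$ at time $3$, and the edge $xy$ at time $4$. In degree $0$ we have:

| $(b,d)$ | $\beta$ | nonzero eigenvalues | $\det\Theta$ |
|---|---|---|---|
| $(2,3)$ | $2$ | $2$ | $1$ |
| $(1,3)$ | $2$ | none | $1/2$ |
| $(2,4)$ | $1$ | $1,\ 3$ | $1$ |
| $(1,4)$ | $1$ | $2$ | $2/3$ |

By (1),

$$\mathsf{LD}_s(2,4)=\Big(0,\ \log\frac{(2+s)^2}{(1+s)(3+s)}\Big)>0,$$

although there is no classical bar at $(2,4)$. The angles contribute $\log(4/3)$, and the second coordinate tends to $0$ as $s\to\infty$. So the angle term can be neither dropped nor given a smaller constant coefficient.

### 5.2 Rigidity

Let $\varphi:[0,\infty)\to\mathbb R$ be continuous on $(0,\infty)$. Let $D_\varphi(\mathsf F)$ be the Möbius inverse of $\operatorname{tr}\varphi(\Delta^{b,d})$ in degree $1$. Call a bounded segment *acyclic* if $\beta$ vanishes at all four pairs appearing in (1). For $0<s<\infty$, put

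$$\varphi_s(\lambda)=\int_1^{1/\lambda}\kappa_s(x)\,dx=\frac{2+s}{2s}\,\log\frac{1+s/\lambda}{1+s}.$$

The same integral gives the limiting cases $\varphi_0(\lambda)=1/\lambda-1$ and $\varphi_\infty(\lambda)=-\tfrac12\log\lambda$.

**Theorem 5 (Rigidity).** *Let $\mathsf F$ range over filtrations of unweighted $2$-dimensional simplicial complexes.*

1. *$D_\varphi(\mathsf F)$ is always non-negative on acyclic segments if and only if $\varphi=c+\int_{[0,\infty]}\varphi_s\,dm(s)$ on $(0,\infty)$, for a constant $c$ and a finite positive measure $m$.*
2. *$D_\varphi(\mathsf F)$ is always non-negative on bounded segments if and only if $\varphi$ equals a constant $c\le\varphi(0)$ on $(0,\infty)$. On those segments it is then $\varphi(0)-c$ times the classical diagram.*

*Proof.* On bounded segments, terms that depend only on $b$ cancel in (1). This gives the "if" direction of Claim 2 and its last sentence.

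On an acyclic segment there are no angles, and $\Delta^{b,d}_{\rm up}$ has $\dim\mathsf Z(K_b)$ nonzero eigenvalues at each of the four pairs. So $D_{\varphi_s}$ is $(2+s)/(2s)$ times the second coordinate of $\mathsf{LD}_s$, which is non-negative there. Taking limits and mixtures gives the "if" direction of Claim 1.

For the converses, we realize arbitrary matrices by simplicial complexes.

*Discs.* Let $K_2$ be a wedge of $n$ hollow triangles, with fundamental cycles $z_1,\dots,z_n$. Identify $\mathsf Z(K_2)$ with $\mathbb R^n$ by the orthonormal basis $z_i/\sqrt3$. Let $K_1$ be the wedge of the first $k$ triangles, or the wedge point if $k=0$.

Given a nonzero $u\in\mathbb Q^n$, choose an even integer $a\ge3\|u\|_1$ with $v=au\in(2\mathbb Z)^n$. Let $(\gamma_j)$ be a closed edge path of length $3\|v\|_1$ that runs $v_i$ times around $z_i$. Attach a disc along it, using new vertices $w_j$ and $o$ and the triangles

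$$\{\gamma_j,\gamma_{j+1},w_j\},\qquad\{\gamma_{j+1},w_j,w_{j+1}\},\qquad\{w_j,w_{j+1},o\}.$$

This is a simplicial complex, and the disc has $9\|v\|_1$ triangles. That number is even and at most $3a^2$. Subdividing a triangle at its barycenter adds two triangles, so we can arrange that there are exactly $3a^2$.

Attach several such discs, with disjoint sets of new vertices, to obtain a complex $K_d$. Each new edge lies in exactly two triangles. Hence $A^{2,d}$ has an orthogonal basis consisting of the fundamental chains of the discs. The disc for $u$ has squared norm $3a^2$ and boundary $\sqrt3\,au$. Therefore

$$\Delta^{2,d}_{\rm up}\big|_{\mathsf Z(K_2)}=\sum_uuu^*.$$

*Claim 1.* Let $G\le G'$ be positive definite, and suppose that $G'^{-1}$ and $G^{-1}-G'^{-1}$ are sums of matrices $uu^*$ with $u$ rational. Such pairs are dense among all positive definite pairs $G\le G'$. Attach discs for the first sum to form $K_3$, and further discs for the second sum to form $K_4$.

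The segment $(2,4)$ is acyclic. Put $E=\mathbb R^k$ and $\psi(x)=\varphi(1/x)$. By Lemma 2.2,

$$D_\varphi(\mathsf F)(2,4)=\operatorname{tr}\psi(G')-\operatorname{tr}\psi(G'_E)-\operatorname{tr}\psi(G)+\operatorname{tr}\psi(G_E).\tag{5}$$

If this is always non-negative, then continuity and orthogonal invariance give (3) on $J=(0,\infty)$. Lemma 4.5 yields the stated form of $\varphi$.

*Claim 2.* Take $n=1$, $k=0$ and $K_3=K_2$, and attach one disc to form $K_4$. Then $D_\varphi(\mathsf F)(2,4)=\varphi(0)-\varphi(u^2)$. Hence $\varphi\le\varphi(0)$, and $\psi$ is bounded above.

On the other hand, $\kappa_s(x)\ge1/(2x)$ for $x\ge1/2$. By Claim 1, we get $\psi'(x)\ge m([0,\infty])/(2x)$ for such $x$. Since $\psi$ is bounded above, this forces $m=0$. ∎

**Remark 5.4 (Eigenvalue counts).** Counting the eigenvalues below $1$ also fails. Take $\psi=\mathbf 1_{x>1}$, let $E$ be the first coordinate axis, and put

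$$G=\begin{pmatrix}3/4&1/2\\1/2&3/4\end{pmatrix},\qquad G'=2G.$$

The right side of (5) is $-1$, both for this pair and for all nearby pairs. Rescaling handles any other positive threshold.

### 5.3 Computation

We count exact arithmetic operations in $\mathbb Q$, and $\tilde O$ hides logarithmic factors.

**Theorem 6 (Computation).** *Let $\mathsf F$ be a filtration with $N$ simplices and at most $N$ steps. All the numbers $\beta(b,d)$ and all the polynomials $p^{b,d}(s)$ can be computed with $\tilde O(N^3)$ operations. The same bound therefore holds for the characteristic polynomials of all the $\Delta^{b,d}$.*

By (1), these data describe $\mathsf{LD}_s(\mathsf F)$ for all $s$ at once. The following lemma is proved in Appendix A.

**Lemma 5.5.** *Let $H(s)$ be an $N\times N$ matrix of polynomials of degree at most $1$, with no principal minor identically zero. Fix two total orders on its index set. Let $Q(i,j)$ be the set of indices that are among the first $i$ in the first order and among the first $j$ in the second. Then all the principal minors $\det H[Q(i,j)]$ can be computed with $\tilde O(N^3)$ operations.*

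*Proof of Theorem 6.* Any two flags have a common adapted basis, which Gaussian elimination finds with $O(N^3)$ operations.

First choose a basis $(v_j)$ of $C_{\rho+1}(K)$ adapted to the flags $C_{\rho+1}(K_d)$ and $\partial^{-1}(C_\rho(K_b))$. Each $A^{b,d}$ is then spanned by a set of the form $Q(i,j)$. The matrix

$$H(s)=\big(\langle\partial v_i,\partial v_j\rangle+s\langle v_i,v_j\rangle\big)_{i,j}$$

is positive definite for $s>0$. Its minor on that set is a nonzero constant multiple of $\det(s+(\partial^{b,d})^*\partial^{b,d})$. Dividing the minor by its lowest-order term gives $\prod_\lambda(1+s/\lambda)$.

Next choose a basis $(z_i)$ of $\mathsf Z(K)$ in which $\mathsf Z(K_b)$ and $\mathsf B(K_d)$ are spanned by subsets $I=I_b$ and $J=J_d$. Then $\beta(b,d)=|I\setminus J|$. Write $g(S)$ for the Gram determinant of a subset $S$.

The projections of the $z_i$, $i\in I\setminus J$, to $\mathsf{ZB}(b,d)^\perp$ form a basis of $U$ with Gram determinant $g(I)/g(I\cap J)$. Their images under $\Pi_{K_d}$ have Gram determinant $g(I\cup J)/g(J)$. Hence

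$$\det\Theta=\frac{g(I\cup J)\,g(I\cap J)}{g(I)\,g(J)}.$$

Lemma 5.5, applied to the Gram matrix, gives $g(I\cap J)$, $g(I)$ and $g(J)$. By Jacobi's identity, $g(I\cup J)$ is the full Gram determinant times the minor of the inverse Gram matrix on $I^c\cap J^c$. These minors are given by Lemma 5.5 with both orders reversed.

Finally, each characteristic polynomial is obtained from $\beta(b,d)$, from $p^{b,d}$, and from $p^{b,b}$ in degree $\rho-1$, at cost $\tilde O(N)$. ∎

## 6 Discussion

We have shown that the nonzero spectrum of the persistent Laplacian admits a non-negative, stable persistence diagram, and that positivity determines how the eigenvalues must enter it. We close with the limits of these results.

**Several parameters.** Our theorems concern linear posets, and so they apply to a multiparameter filtration only along chains. The ranks $r_t$ cannot remove the negative multiplicities of signed persistence diagrams, because they all agree with the usual rank on modules whose maps are partial isometries.

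**Different vertex sets.** Theorem 3 covers the diagrams of Theorem 2, but not $\mathsf{LD}_s$. Its interleavings commute only up to chain homotopy, and $\Lambda_s$ is not homotopy invariant. Is there a Gromov–Wasserstein stable diagram that retains the low nonzero spectrum?

**Other corrections.** Theorem 5 determines the eigenvalue term, and Example 5.3 shows that a correction to it is needed. We have not classified all possible corrections.

**Numerical computation.** Theorem 6 counts exact arithmetic operations. We do not address bit complexity or floating-point stability.

## A Principal Minors of a Pencil

We use two known algorithms. Let $P$ be a polynomial matrix with $u\le N$ columns and at most $2u$ rows, whose column degrees sum to at most $N$. Each of the following takes $\tilde O(u^2N)$ operations.

- **(a)** Computing the determinant of a $u\times u$ submatrix of $P$ [LNZ17].
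- **(b)** Given at most $u$ rows of $P$, computing a polynomial basis $W$ of their kernel, together with the product $PW$, so that the column degrees of $PW$ sum to at most $N$ [ZLS12]. Here $W$ is a minimal kernel basis for the shift given by the column degrees of $P$.

*Proof of Lemma 5.5.* We subdivide the grid of pairs $(i,j)$ recursively into four boxes. For a box $[i_0,i_1]\times[j_0,j_1]$, put

$$S=Q(i_0,j_0),\qquad V=Q(i_1,j_1)\setminus S.$$

If both sides of the box have length at most $k$, then $|V|\le2k$. Let $\Sigma$ be the Schur complement of $H[S]$ in $H[S\cup V]$.

For each box we store $\det H[S]$ and square polynomial matrices $X,Y$ with $\det X\ne0$ and $\Sigma=YX^{-1}$. We require that the column degrees of the stacked matrix $P=\binom XY$ sum to at most $N$. For the full grid, take $X=1$ and $Y=H$.

Consider a sub-box, with corresponding sets $S'$ and $V'$. Then $V=V_1\sqcup V'\sqcup V_0$, where $V_1=S'\setminus S$. Let $\tilde X$ be obtained from $X$ by replacing the rows in $V_1$ with those of $Y$. The matrix $\tilde XX^{-1}$ agrees with $\Sigma$ in these rows and with the identity in the others. So

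$$\det H[S']=\det H[S]\cdot\det\Sigma[V_1]=\det H[S]\cdot\frac{\det\tilde X}{\det X},$$

which we compute by (a). In particular, $\tilde X$ is invertible over $\mathbb Q(s)$.

By (b), compute a kernel basis $W$ for the rows of $\tilde X$ in $V_1\cup V_0$. It has $|V'|$ columns. Let $X'$ and $Y'$ consist of the rows in $V'$ of $XW$ and $YW$, respectively. The matrix $\tilde XW$ has full column rank and vanishes outside the rows in $V'$, where it equals $X'$. Hence $X'$ is invertible.

Each column $x$ of $XW$ satisfies $x_{V_0}=0$ and $(\Sigma x)_{V_1}=0$. Therefore $(\Sigma x)_{V'}=\Sigma'x_{V'}$, where $\Sigma'$ is the Schur complement of $\Sigma[V_1]$ in $\Sigma[V_1\cup V']$. By the quotient formula for Schur complements, $\Sigma'$ is the matrix required for the sub-box. Thus $\Sigma'=Y'X'^{-1}$, and the degree bound is preserved by (b).

At depth $h$ there are at most $4^h$ boxes, with sides $O(N/2^h)$. Each costs $\tilde O(N^3/4^h)$ operations. There are $O(\log N)$ depths, and the boxes consisting of a single point hold the required minors. ∎
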